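\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Exotic affine $3$-spheres from secant bivectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14R05, 14R25, 14J10.}

\begin{abstract}
We give a short proof of a theorem of Dubouloz: every smooth contractible
complex surface $S$ is the base of a canonical family of affine threefolds,
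diffeomorphic to the affine $3$-sphere, whose isomorphism classes correspond
to the orbits of $\mathrm{Aut}(S)$. We define the family by a single linear
equation $(x-p)\wedge u=c(p,x)$. The proof needs neither the rationality of
$S$, nor the triviality of rank $2$ vector bundles on $S$, nor the Serre
construction.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\mathbb{S}^{n}$ for the complex affine quadric
$\{x_{1}^{2}+\cdots+x_{n+1}^{2}=1\}$. A smooth affine variety that is
diffeomorphic to $\mathbb{S}^{n}$ without being isomorphic to it is called an
\emph{exotic affine $n$-sphere}. Dubouloz and Finston \cite{DF} showed that
there are none for $n\leq2$, and that the threefolds $\{x^{k}v-y^{l}u=1\}$
with $k,l\geq1$ and $k+l\geq3$ are examples for $n=3$. These threefolds are
$\A^{1}$-bundles over the punctured plane. Similar bundles over punctured
Brieskorn surfaces had been studied by Finston and Maubach \cite{FM}.
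Replacing the plane by an arbitrary contractible surface and letting the
puncture move, Dubouloz \cite{Du} proved the following result.

\begin{thm*}[Dubouloz]
Let $S$ be a smooth complex algebraic surface which is topologically
contractible. Then $S$ is the base of a canonical smooth family
$h:\VV\rightarrow S$ of affine threefolds such that, for all closed points
$p,p'\in S$:

a) $h^{-1}(p)$ is diffeomorphic to $\mathbb{S}^{3}$;

b) $h^{-1}(p)\simeq h^{-1}(p')$ if and only if some automorphism of $S$ maps
$p$ to $p'$.
\end{thm*}

As in \cite{Du}, the family is canonical in the sense that, up to isomorphism,
its construction depends on $S$ alone. In that paper $\VV$ is the complement
of a relatively ample divisor in a $\mathbb{P}^{1}$-bundle over $S\times S$,
which comes from the Serre construction for the diagonal. The fibers are
analyzed by presenting each point of $S$ as a complete intersection. This step
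rests on the rationality of $S$, a difficult theorem of Gurjar and Shastri
\cite{GS}, and on Murthy's theorem on vector bundles \cite{Mu}. The
diffeomorphism type is deduced from a theorem of McMillan and Zeeman \cite{MZ}
and from the unknotting of properly embedded planes in $\RR^{6}$.

Our proof uses none of these results. We embed $S$ in $\A^{n}$ and set
\[
\VV=\{(p,x,u)\in S\times S\times\A^{n}\;:\;(x-p)\wedge u=c(p,x)\},
\]
where $c(p,x)$ is a bivector which is divisible by the secant vector $x-p$
when $x\neq p$, and represents the tangent plane when $x=p$. One local
computation gives both the existence of $c$ and the uniqueness of $\VV$. The
equation shows directly that $\VV$ is affine, that $h(p,x,u)=p$ is smooth, and
that $h^{-1}(p)$ is diffeomorphic to $(S\setminus\{p\})\times\CC$. Assertion
a) then takes one application of the $h$-cobordism theorem, and b) a tangent
space argument. The facts on contractible surfaces that we still need, all of
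them also used in \cite{Du}, are stated in \S\ref{sub:facts}.

Several of the ideas are borrowed. The family is the one of \cite{Du}, see
Remark \ref{rem:same}. Describing additive torsors by linear equations is the
method of forcing algebras, for which see Brenner \cite{Br}, and Lemma
\ref{lem:secant} is a case of the classical computation of Koszul cohomology
for a local complete intersection. Proposition \ref{prop:iso} is the part of
the isomorphism criterion of \cite{Du} that the theorem requires; we prove it
in full, by an argument going back to Iitaka and Fujita \cite{IF}. Proposition
\ref{prop:diffeo} adapts the Ramanujam--Dimca argument showing that smooth
contractible affine varieties of dimension at least $3$ are diffeomorphic to
euclidean spaces, see \cite{CD} and \cite[Theorem 3.2]{Za}.

\section{Preliminaries}

In this section we construct an $\A^{1}$-bundle over the complement of the
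diagonal of an affine surface, and we explain how to recover a pointed surface
from the total space of an $\A^{1}$-bundle. Contractibility plays no role yet.
Varieties are complex and irreducible, and points are closed.

\subsection{Secant bivectors and $\A^{1}$-bundles}\label{sub:construction}

Let $S\subset\A^{n}$ be a smooth closed surface whose line bundle
$\Lambda^{2}T_{S}$ is trivial. We write $(p,x)$ for a point of $S\times S$ and
put $f(p,x)=x-p\in\CC^{n}$. The coordinates of $f$ generate the ideal of the
diagonal $\Delta\simeq S$. A \emph{secant bivector} is a morphism
$c:S\times S\rightarrow\Lambda^{2}\CC^{n}$ such that $f\wedge c=0$ and such
that $c(p,p)$ spans $\Lambda^{2}T_{p}S$ for every $p\in S$.

\begin{lem}\label{lem:secant}
Secant bivectors exist. Any two are related by $c'=\lambda c+f\wedge w$ for
some morphisms $\lambda:S\times S\rightarrow\CC^{*}$ and
$w:S\times S\rightarrow\CC^{n}$.
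\end{lem}

\begin{proof}
Put $\OO=\OO_{S\times S}$, and let $\mathcal{Z}\subset\Lambda^{2}\OO^{n}$ be
the coherent sheaf of solutions of $f\wedge c=0$. We check on stalks that
restriction to $\Delta$ gives an exact sequence
\begin{equation}\label{eq:exact}
\OO^{n}\xrightarrow{\;f\wedge\;}\mathcal{Z}\longrightarrow
\Lambda^{2}T_{S}\longrightarrow0.
\end{equation}
Outside $\Delta$ the vector $f$ belongs to a local basis of $\OO^{n}$, so
$\mathcal{Z}=f\wedge\OO^{n}$ there.

Near a point of $\Delta$, the ideal of $\Delta$ is generated by a regular
sequence $g_{1},g_{2}$. Write $f=g_{1}e_{1}+g_{2}e_{2}$ with
$e_{1},e_{2}\in\OO^{n}$. Differentiating this identity with respect to $x$ at
$x=p$ shows that the plane $T_{p}S$ lies in the span of $e_{1}(p,p)$ and
$e_{2}(p,p)$. Hence $e_{1},e_{2}$ restrict to a local basis of $T_{S}$, and
they extend to a local basis $e_{1},\ldots,e_{n}$ of $\OO^{n}$. For
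$c=\sum_{i<j}c_{ij}\,e_{i}\wedge e_{j}$, the condition $f\wedge c=0$ reads
\[
c_{jk}=0\quad(3\leq j<k),\qquad g_{1}c_{2k}=g_{2}c_{1k}\quad(k\geq3).
\]
The second group of equations says that $(c_{1k},c_{2k})=w_{k}(g_{1},g_{2})$
for some $w_{k}\in\OO$. So $\mathcal{Z}$ consists locally of the elements
$\mu\,e_{1}\wedge e_{2}+f\wedge w$ with $\mu\in\OO$ and $w\in\OO^{n}$, and
their restrictions to $\Delta$ are exactly the local sections of
$\Lambda^{2}T_{S}$. If the restriction vanishes, then
$\mu=a_{1}g_{1}+a_{2}g_{2}$ with $a_{1},a_{2}\in\OO$, and
$\mu\,e_{1}\wedge e_{2}=f\wedge(a_{1}e_{2}-a_{2}e_{1})$. This proves
exactness.

Since $S\times S$ is affine, (\ref{eq:exact}) remains exact on global
sections. A nowhere vanishing section of $\Lambda^{2}T_{S}$ therefore lifts to
a secant bivector $c$. If $c'$ is another one, then $c'(p,p)=\lambda(p)c(p,p)$
for a unit $\lambda$ on $S$. The section $c'-\lambda(p)c$ of $\mathcal{Z}$
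vanishes on $\Delta$, so it has the form $f\wedge w$.
\end{proof}

Choose a secant bivector $c$. Let $\VV\subset S\times S\times\A^{n}$ be the
closed, hence affine, subscheme defined by
\begin{equation}\label{eq:family}
(x-p)\wedge u=c(p,x).
\end{equation}
Define $h:\VV\rightarrow S$ by $h(p,x,u)=p$, and put $V_{p}(S)=h^{-1}(p)$.

\begin{prop}\label{prop:bundle}
The scheme $\VV$ has the following properties.

a) It is a Zariski locally trivial $\Ga$-torsor over
$S\times S\setminus\Delta$ for the action $u\mapsto u+tf$. In particular $h$
is smooth and surjective, and $V_{p}(S)$ is a smooth affine threefold which is
an $\A^{1}$-bundle over $S\setminus\{p\}$.

b) The threefold $V_{p}(S)$ is diffeomorphic to $(S\setminus\{p\})\times\CC$.

c) Up to isomorphism over $S\times S$, the scheme $\VV$ depends neither on $c$
nor on the embedding $S\subset\A^{n}$. In particular
$V_{p}(S)\simeq V_{\alpha(p)}(S')$ for every isomorphism
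$\alpha:S\rightarrow S'$.
\end{prop}

\begin{proof}
a) Equation (\ref{eq:family}) has no solution over $\Delta$, because
$c(p,p)\neq0$. Locally outside $\Delta$, the vector $f$ belongs to a basis and
$c=f\wedge w$. The equation becomes $f\wedge(u-w)=0$, which defines the
trivial torsor $\{u=w+tf\}$ with coordinate $t$.

b) Use the map $(x,u)\mapsto(x,\langle u,x-p\rangle)$, where
$\langle\cdot,\cdot\rangle$ is the hermitian product of $\CC^{n}$. In the
trivializations above it is $t\mapsto\langle w,f\rangle+t\|f\|^{2}$, so it is
a diffeomorphism.

c) If $c'=\lambda c+f\wedge w$, then $u\mapsto\lambda u+w$ identifies the
schemes defined by $c$ and $c'$. To compare two embeddings, in $\A^{n}$ and in
$\A^{n'}$, it suffices to compare each of them with the product embedding in
$\A^{n+n'}$. The linear projection $L:\CC^{n+n'}\rightarrow\CC^{n}$ sends
secant vectors to secant vectors, and tangent planes isomorphically to tangent
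planes. So it sends a secant bivector to a secant bivector, and $u\mapsto Lu$
is an equivariant morphism between the corresponding torsors, hence an
isomorphism. For the last assertion, use $\alpha$ to transport the embedding
and the secant bivector of $S'$ to $S$.
\end{proof}

\begin{example}\label{exa:explicit}
For $S=\A^{2}$ we can take $c$ constant, and (\ref{eq:family}) becomes
$\det(x-p,u)=1$. Thus $V_{p}(\A^{2})\simeq\mathrm{SL}_{2}(\CC)\simeq
\mathbb{S}^{3}$. For a smooth surface $S\subset\A^{3}$ with ideal $(P)$, write
$P(x)-P(p)=\sum_{i}(x_{i}-p_{i})Q_{i}(p,x)$. Under the usual identification
$\Lambda^{2}\CC^{3}=\CC^{3}$, the vector $Q=(Q_{1},Q_{2},Q_{3})$ is a secant
bivector, and $\VV$ is given by the cross product equation
$(x-p)\times u=Q(p,x)$.
\end{example}

\begin{rem}\label{rem:same}
Although we do not need this, $\VV$ is the variety constructed in \cite{Du}.
The latter is the torsor over $S\times S\setminus\Delta$ of retractions
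$r:\mathcal{F}\rightarrow\OO$ of an extension
$0\rightarrow\OO\rightarrow\mathcal{F}\rightarrow\mathcal{I}_{\Delta}
\rightarrow0$, with $\mathcal{F}$ locally free of rank $2$. Lift the
coordinates $f_{i}$ of $f$ to sections $s_{i}$ of $\mathcal{F}$. The sections
$f_{i}s_{j}-f_{j}s_{i}$ lie in $\OO$ and are the coordinates of a bivector $c$
with $f\wedge c=0$. Near a point of $\Delta$ the extension is the Koszul
resolution of $(g_{1},g_{2})$, and $c=e_{1}\wedge e_{2}$ for a decomposition
$f=g_{1}e_{1}+g_{2}e_{2}$. So $c$ is a secant bivector, and
$r\mapsto(r(s_{i}))_{i}$ is an isomorphism of torsors onto $\VV$.
\end{rem}

\subsection{Recovering a pointed surface from an $\A^{1}$-bundle}

We call a surface \emph{$\A^{1}$-uniruled} if it receives a dominant morphism
from $C\times\A^{1}$ for some smooth curve $C$.

\begin{prop}\label{prop:iso}
Let $(S,p)$ and $(S',p')$ be pointed smooth affine surfaces, and let
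$\rho:V\rightarrow S\setminus\{p\}$ and $\rho':V'\rightarrow S'\setminus\{p'\}$
be Zariski locally trivial $\A^{1}$-bundles. If $S'$ is not $\A^{1}$-uniruled
and the varieties $V$ and $V'$ are isomorphic, then $(S,p)\simeq(S',p')$.
\end{prop}

\begin{proof}
Let $\Phi:V\rightarrow V'$ be an isomorphism, and consider the submersion
$q=\rho'\circ\Phi$ on a chart $U\times\A^{1}$ of $\rho$, with fiber coordinate
$t$. Suppose that $dq(\partial_{t})\neq0$ at some point $(x,t)$. As $dq$ is
onto, there is $\xi\in T_{x}U$ such that $dq(\xi)$ and $dq(\partial_{t})$ are
linearly independent at that point. Take a smooth locally closed curve
$C\subset U$ through $x$ and tangent to $\xi$. Then
$q:C\times\A^{1}\rightarrow S'$ is dominant, a contradiction.

So $q$ is constant on the fibers of $\rho$, and $q=\alpha\circ\rho$ for a
morphism $\alpha:S\setminus\{p\}\rightarrow S'$ with image
$S'\setminus\{p'\}$. Since $S$ is a normal surface and $S'$ is affine,
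$\alpha$ extends to $S$. Thus $S$ dominates $S'$, and is not $\A^{1}$-uniruled
either. The same argument now applies to $\Phi^{-1}$ and yields an inverse of
$\alpha$. Finally, $\alpha(S\setminus\{p\})=S'\setminus\{p'\}$ forces
$\alpha(p)=p'$.
\end{proof}

\section{Exotic $3$-spheres parametrized by contractible surfaces}

We now apply the construction to smooth algebraic surfaces that are
contractible in the euclidean topology.

\subsection{Classical facts on contractible surfaces}\label{sub:facts}

We use two properties of a smooth contractible surface $S$. Both are also
treated in \cite[Chapter 3]{Miy} and \cite{Za}.

\begin{itemize}
\item[(S1)] (Fujita \cite{Fu82}) The surface $S$ is affine and
$\mathrm{Pic}(S)=0$.
\item[(S2)] (Fujita \cite{Fu79}, Miyanishi--Sugie \cite{MS}) If the
logarithmic Kodaira dimension $\kappa(S)$ is $-\infty$, then $S\simeq\A^{2}$.
\end{itemize}

By (S1), the construction of \S\ref{sub:construction} applies to $S$. A
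dominant morphism $X\rightarrow S$ of smooth surfaces gives
$\kappa(S)\leq\kappa(X)$, and $\kappa(C\times\A^{1})=-\infty$ for every smooth
curve $C$ \cite[Chapter 11]{Ii}. So by (S2), the plane is the only smooth
contractible surface that is $\A^{1}$-uniruled.

\subsection{The diffeomorphism type of the fibers}

We use two textbook theorems of differential topology.

\begin{itemize}
\item[(T1)] (Andreotti--Frankel, see \cite[\S\S6--7]{Mi63}) Let
$V\subset\CC^{m}$ be a smooth closed subvariety of dimension $d$. For almost
every $a\in\CC^{m}$, the function $\varphi(z)=\|z-a\|^{2}$ is a proper Morse
function on $V$ whose critical points have index at most $d$.
\item[(T2)] (Smale's $h$-cobordism theorem, see \cite[Theorem 9.1]{Mi65}) Let
$(K;M_{0},M_{1})$ be a compact smooth cobordism with $\dim K\geq6$. If $K$,
$M_{0}$ and $M_{1}$ are simply connected and $H_{*}(K,M_{0};\mathbb{Z})=0$,
then $K$ is diffeomorphic to $M_{0}\times[0,1]$.
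\end{itemize}

The critical points in (T1) form a discrete real algebraic set, so they are
finite in number. Below, $D^{k}$ denotes the closed real $k$-ball.

\begin{prop}\label{prop:diffeo}
Let $p$ be a point of a smooth contractible surface $S$. Then $V=V_{p}(S)$ is
diffeomorphic to $\mathbb{S}^{3}$.
\end{prop}

\begin{proof}
Identify $V$ with $(S\setminus\{p\})\times\CC$ by Proposition
\ref{prop:bundle} b). Removing a closed submanifold of real codimension at
least $3$ does not change the fundamental group, so $V$ is simply connected.
Let $B\subset S$ be a closed coordinate ball centered at $p$. The $3$-sphere
$\Sigma=\partial B\times\{0\}$ has trivial normal bundle in $V$, hence a
closed tubular neighborhood $N\cong\partial D^{4}\times D^{3}$. Homotopy
invariance and excision give
\[
H_{*}(V,N)\simeq H_{*}(S\setminus\{p\},B\setminus\{p\})\simeq H_{*}(S,B)=0.
\]

Apply (T1) to the affine threefold $V$. Choose $r$ so large that the interior
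of the compact manifold $W=\{\varphi\leq r\}$ contains $N$ and all critical
points. Then $V$ is $W$ with an open collar attached, so $W$ is simply
connected and $H_{*}(W,N)=0$. The critical points of $-\varphi$ have index at
least $3$. Hence, up to homotopy, $W$ is obtained from $\partial W$ by
attaching cells of dimension at least $3$, and $\partial W$ is connected and
simply connected.

The manifold $K=W\setminus\mathrm{int}\,N$ is a cobordism between the simply
connected manifolds $\partial N\cong\partial D^{4}\times\partial D^{3}$ and
$\partial W$. It is simply connected, being a deformation retract of
$W\setminus\Sigma$, and $H_{*}(K,\partial N)\simeq H_{*}(W,N)=0$ by excision.
By (T2), $K\cong\partial N\times[0,1]$. So $V$ is $N$ with an open collar
attached, that is, $V\cong\partial D^{4}\times\RR^{3}$. This holds in
particular for $V_{p}(\A^{2})\simeq\mathbb{S}^{3}$, and the proposition
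follows.
\end{proof}

\subsection{The isomorphism type of the fibers}

The case $S'=S$ of the next statement is the theorem of the introduction.

\begin{thm}\label{thm:main}
For a smooth contractible surface $S$, equation $(\ref{eq:family})$ defines a
smooth family $h:\VV\rightarrow S$ of affine threefolds diffeomorphic to
$\mathbb{S}^{3}$, which up to isomorphism depends only on $S$. If $S'$ is also
a smooth contractible surface, and if $p\in S$ and $p'\in S'$, then
\[
V_{p}(S)\simeq V_{p'}(S')\quad\Longleftrightarrow\quad(S,p)\simeq(S',p').
\]
\end{thm}

\begin{proof}
Propositions \ref{prop:bundle} and \ref{prop:diffeo} give the first assertion
and the implication from right to left. Suppose that
$V_{p}(S)\simeq V_{p'}(S')$. If both surfaces are isomorphic to $\A^{2}$, then
$(S,p)\simeq(S',p')$ because translations act transitively. Otherwise we may
assume by symmetry that $S'\not\simeq\A^{2}$. Then $S'$ is not
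$\A^{1}$-uniruled by \S\ref{sub:facts}, and Proposition \ref{prop:iso}
applies.
\end{proof}

Since $V_{p'}(\A^{2})\simeq\mathbb{S}^{3}$ by Example \ref{exa:explicit}, we
also recover the final theorem of \cite{Du}.

\begin{cor}
Let $S\not\simeq\A^{2}$ be a smooth contractible surface. Then every
$V_{p}(S)$ is an exotic affine $3$-sphere. If $\mathrm{Aut}(S)$ is trivial,
distinct points of $S$ give non-isomorphic threefolds.
\end{cor}

\end{document}
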